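\documentclass[12pt,a4paper]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setenumerate[1]{label={\alph*)}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\wtil}[1]{\widetilde{#1}}
\DeclareMathOperator{\CB}{CB}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ber}{Ber}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
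\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nolabel}[thm]{ }

\begin{document}

\begin{center}
{\LARGE\bf Factorization and a Verlinde formula on super Riemann surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{8mm}

\noindent\textbf{Abstract.} We prove that the coinvariants of a strongly rational $N=1$ vertex operator superalgebra, with Neveu-Schwarz and Ramond modules inserted, form vector bundles over families of stable super Riemann surfaces. We describe the fibres at nodal curves and compute the even and odd ranks. The sum of the two ranks is independent of the spin structure, while their difference can detect its parity.

\vspace*{3mm}

{\footnotesize\texttt{MSC Identifiers: 17B69; 14H10; 14M30; 81T40}}

\section{Introduction}

\begin{nolabel}
A vertex operator algebra, together with a module at each marked point of an algebraic curve, gives rise to a space of coinvariants. Its dual is the space of conformal blocks. In the rational case there are three basic theorems about these spaces: they form vector bundles over moduli of stable curves, they factorize at nodes, and their dimension is given by the Verlinde formula. For affine Lie algebras the first two are due to Tsuchiya, Ueno and Yamada \cite{TUY}. For general strongly rational vertex operator algebras the three follow from work of Damiolini, Gibney and Tarasca \cite{DGT} and of Huang \cite{Huang1}. An analytic treatment has been given by Gui \cite{Gui1,Gui2}.
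\end{nolabel}

\begin{nolabel}
Theories with $N=1$ supersymmetry live on super Riemann surfaces, and these have two kinds of punctures and two kinds of nodes, Neveu-Schwarz (NS) and Ramond (R). Barron \cite{Barron} established the change of variables formula in this setting, and Heluani \cite{Heluani} constructed vertex algebra bundles on supercurves. Coinvariants can therefore be defined over the moduli space of stable supercurves \cite{FKP,Witten}. It is natural to ask whether the three theorems above hold for them, and what the even and odd ranks are.
\end{nolabel}

\begin{nolabel}
As far as we know, the existing results for general vertex superalgebras are confined to low genus, where modularity of trace functions has been studied in \cite{DZ,DNR} and, on elliptic supercurves, in \cite{HvE}. In all genera there are predictions from topology. Blanchet and Masbaum \cite{BM} decomposed the state spaces of certain topological field theories according to spin structures; see also \cite{AM,BBC}, and \cite{DGG} for a physical discussion.
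\end{nolabel}

\begin{nolabel}
In this article we answer the question in every genus, for every strongly rational $N=1$ vertex operator superalgebra $V$, and with both kinds of punctures and nodes. The result is Theorem \ref{thm:main}. It says that the sheaf of coinvariants is locally free of rank $(d_0|d_1)$, where
\begin{align}
d_0+d_1 &= 2^{1-2g}\sum_{\la\in I_{\mathrm{NS}}}F_\la, \label{eq:dim}\\
d_0-d_1 &= 2^{1-2g}\sum_{\la\in I_{\mathrm{free}}}F_\la+(-1)^{h^0(\kappa)}\,2^{1-g}\sum_{\la\in I_{\mathrm{fix}}}F_\la. \label{eq:sdim}
\end{align}
Here $\kappa$ is the spin structure, and the three index sets partition the simple modules of the even part of $V$. The numbers $F_\la$, defined in \eqref{eq:F}, are the summands of the ordinary Verlinde formula. The fibre at a nodal curve is described in \S\ref{nolabel:K}.
\end{nolabel}

\begin{nolabel}
The proof has three steps. First the odd moduli are removed by regluing discs at the punctures. This is the uniformization idea of \cite{BS}, in the super form due to Manin \cite{Manin}. Next we carry an odd field along paths between the punctures. This gives commuting involutions on the blocks of the even subalgebra, and the blocks of $V$ are their common fixed space. These involutions are a vertex algebraic counterpart of those in \cite{BM,AM}, from which we take the idea of computing dimensions through traces. Finally we follow the involutions into a node, and show that the dimension does not jump. Rationality is used in the last two steps, and we make no claim about logarithmic theories.
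\end{nolabel}

\section{Preliminaries on vertex superalgebras}

\begin{nolabel}
Throughout, $V=\bigoplus_{\Delta\in\frac12\Z_{\ge0}}V_\Delta$ is a vertex operator superalgebra over $\C$, with $V_0=\C\vac$ and with $V_\Delta$ of parity $2\Delta$. We fix an $N=1$ structure, that is, an odd field $G(z)=\sum G_rz^{-r-3/2}$ whose modes generate the Neveu-Schwarz algebra together with the $L_n$. We write $T=L_{-1}$, and
\[
V=U\oplus J
\]
for the decomposition into even and odd parts. We assume $V$ to be \emph{strongly rational}, by which we mean that $V$ is simple and self-contragredient, and that $U$ is rational and $C_2$-cofinite.

Let $\delta$ be the lowest weight of $J$. Vectors of $J_\delta$ are primary. Since the invariant form is nondegenerate, we may fix $a^\circ,b^\circ\in J_\delta$ such that
\begin{align}\label{eq:ab}
a^\circ_{(2\delta-1)}b^\circ=\vac.
\end{align}
\end{nolabel}

\begin{nolabel}
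The $U$-modules form a modular tensor category \cite{Huang2}. Let $I$ be the set of its simple objects, with $0\in I$ standing for $U$. For $W\in I$ we write $h_W$ for the lowest weight, $W(0)$ for the lowest weight space and $W'$ for the contragredient. The modular matrix $S$ is symmetric, and $\sum_WS_{W\la}S_{W'\mu}=\delta_{\la\mu}$. We extend $S_{W\la}$ additively to finite direct sums $W$.

The module $J$ is a simple current with $J\boxtimes J\cong U$; see \cite{CKM,DNR}. Put $JW=J\boxtimes W$. The monodromy of $J$ with $W\in I$ is the sign
\[
\eps(W)=e^{2\pi i(h_{JW}-h_W-1/2)}.
\]
The twist and the self-braiding of $J$ both equal $-1$, so $J$ has categorical dimension $1$. Hence
\begin{align}\label{eq:SJ}
S_{JW,\la}=\eps(\la)S_{W\la},\qquad\text{and so}\qquad \sum_{W\in I}\eps(W)S_{W\la}S_{W'\la}=\delta_{J\la,\la}.
\end{align}
Let $I_{\mathrm{NS}}$ be the set of $\la$ with $\eps(\la)=1$. The remaining $\la$ form the sets $I_{\mathrm{fix}}$ and $I_{\mathrm{free}}$, according to whether or not $J\la\cong\la$. Note that $h_{J\la}=h_\la$ forces $\eps(\la)=-1$.
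\end{nolabel}

\begin{defn}
An \emph{NS module} is a $\Z/2$-graded $V$-module $M=M_{\bar0}\oplus M_{\bar1}$. An \emph{R module} is a $\Z/2$-graded module twisted by the parity automorphism, so that odd fields involve the powers $z^{1/2+\Z}$. In both cases we require finite length over $U$.
\end{defn}

\begin{lem}\label{lem:modules}
Let $M$ be an NS or R module. The coefficients of the series $Y(a,z)m$, for $a\in J$ and $m\in M$, span $M$, and $M_{\bar1}\cong J\boxtimes M_{\bar0}$. The simple summands of $M$ have $\eps=1$ in the NS case and $\eps=-1$ in the R case.
\end{lem}

\begin{proof}
By \eqref{eq:ab} and weak associativity, each $m$ is a finite sum of products of a mode of $a^\circ$ and a mode of $b^\circ$ applied to $m$. So the maps $J\boxtimes M_{\bar0}\to M_{\bar1}$ and $J\boxtimes M_{\bar1}\to M_{\bar0}$ are surjective. They are bijective because $J\boxtimes-$ preserves length. The sign $\eps$ is read off from the powers of $z$.
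\end{proof}

\section{Prelude on blocks of the even subalgebra}

\begin{nolabel}
Let $C$ be a compact Riemann surface with marked points $P=\{p_1,\dots,p_n\}$ and local coordinates $z_i$. We allow $C$ to be disconnected, but each component is to contain a marked point. Put $C^\circ=C\setminus P$. For $U$-modules $N_1,\dots,N_n$ of finite length, $\CB_U(C;N_1,\dots,N_n)$ denotes the space of conformal blocks. These are the functionals on $\bigotimes N_i$ satisfying the Ward identities \cite{FBZ}.

Suppose $\wtil C$ carries, besides $P$, pairs of points $r_e,r'_e$ for $e\in E$, with coordinates $x_e,x'_e$, and that each of its components meets $P$. Sewing by $x_ex_e'=q_e$ gives curves $C_q$, which are nodal when some $q_e$ vanishes. Put $N=\bigotimes N_i$. For $\bW=(W_e)\in I^E$ let $\BB_\bW$ be the space of blocks on $\wtil C$ with $N$ at $P$, with $W_e$ at $r_e$ and with $W_e'$ at $r'_e$. For $\psi\in\BB_\bW$ put
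\[
(\sigma_q\psi)(m)=\psi\Big(m\otimes\bigotimes_e\sum_w q_e^{L_0-h_{W_e}}w\otimes w^*\Big),
\]
where $w$ runs over a homogeneous basis of $W_e$ and $w^*$ over the dual basis. We use the following known results.
\end{nolabel}

\begin{thm}[\cite{DGT,Gui1,Gui2,Huang1}]\label{thm:known}
\leavevmode
\begin{enumerate}
\item If $C$ is connected of genus $g$, then
\[
\dim\CB_U(C;N_1,\dots,N_n)=\sum_{\la\in I}S_{0\la}^{2-2g-n}\prod_iS_{N_i\la}.
\]
\item Let some of the marked points $y_j$ move in coordinate charts of a fixed curve. Each block extends locally and uniquely to a holomorphic family $\Psi$ of blocks with $\partial_{y_j}\Psi=\Psi\circ T_j$, where $T_j$ is $T$ acting on the module at $y_j$.
\item The series $\sigma_q\psi$ converge absolutely, locally uniformly in $q$ and in holomorphic families of $\psi$, wherever the sewing is defined. For each $q$, including $q=0$, they give an isomorphism $\bigoplus_\bW\BB_\bW\to\CB_U(C_q;N)$.
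\item On a family of curves obtained by sewing, the sheaf of coinvariants of $U$ is locally free of finite rank.
\end{enumerate}
\end{thm}

\begin{nolabel}
Let $\kappa$ be a spin structure on $C^\circ$, that is, a square root of the canonical bundle $\omega$. It determines a bundle $\CV_\kappa=\mathcal U\oplus\CJ_\kappa$ with fibre $U\oplus J$. This bundle is trivialized by a coordinate $z$ together with a section $\sqrt{dz}$ of $\kappa$.

Let $\gamma$ be a simple closed curve, and $x$ a coordinate identifying a neighbourhood of $\gamma$ with a round annulus. We put $s_\kappa(\gamma)=1$ if $\sqrt{dx}$ is single valued there, and $s_\kappa(\gamma)=-1$ otherwise. A puncture is of type NS or R according as $s_\kappa$ is $1$ or $-1$ on a small circle around it. Near each $p_i$ we fix a small sector $R_i$, with branches of $\log z_i$ and $\sqrt{dz_i}$.

Now insert $J$ at a moving point $y\in C^\circ$. By Theorem \ref{thm:known} b), the horizontal families of blocks, regarded as sections of $(\CJ_\kappa\otimes N)^*$, form a local system $\CE$ on $C^\circ$. Transport in $\CE$ is analytic continuation. Two insertions of $J$ likewise give a local system $\CE_2$ on the complement of the diagonal in $C^\circ\times C^\circ$.
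\end{nolabel}

\begin{lem}\label{lem:fusion}
Let $\CY$ be an intertwining operator inducing an isomorphism $J\boxtimes N_i\to N_i^+$. Then
\[
\psi\longmapsto\big(a\otimes m\mapsto\psi(\CY(a,z_i)m)\big)
\]
is an isomorphism from $\CB_U(C;\dots,N_i^+,\dots)$ onto the sections of $\CE$ over $R_i$. In particular, if $N_i$ is simple then the monodromy of $\CE$ around $p_i$ is the scalar $\eps(N_i)s_\kappa(\gamma)$, where $\gamma$ is a small circle around $p_i$.
\end{lem}

\begin{proof}
The series is the sewing of $\psi$ with a three point block on the sphere. So it converges to a block by Theorem \ref{thm:known} c), and it is horizontal since $\partial_z\CY(a,z)=\CY(Ta,z)$. The map is injective because the coefficients of $\CY$ span $N_i^+$. The two dimensions agree by Theorem \ref{thm:known} a) and \eqref{eq:SJ}. The powers of $z_i$ that occur lie in $h_{JN_i}-h_{N_i}-\frac12+\Z$, which gives the monodromy.
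\end{proof}

\begin{lem}\label{lem:unique}
Let $\wtil C$ carry $N$ at $P$ and $k$ further marked points. Let $Q_\nu$ be finitely many pairwise nonisomorphic simple $U^{\otimes k}$-modules. Let $\chi_\nu$ be a block with $Q_\nu$ at the further points, and let $v_\nu\in Q_\nu$. If $\sum_\nu\chi_\nu(m\otimes v_\nu)=0$ for all $m\in N$, then $\chi_\nu=0$ whenever $v_\nu\neq0$.
\end{lem}

\begin{proof}
Put $\chi=\sum\chi_\nu$, and let $Q^0$ be the space of $v\in\bigoplus Q_\nu$ with $\chi(N\otimes v)=0$. Every component of $\wtil C$ meets $P$. So by Riemann-Roch there are sections of $\mathcal U\otimes\omega$, with poles allowed at $P$, whose expansions at the further points are prescribed to any finite order. The Ward identities now show that $Q^0$ is a submodule. It is therefore the sum of some of the $Q_\nu$, and the claim follows.
\end{proof}

\section{Coinvariants on super Riemann surfaces}

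\begin{nolabel}\label{nolabel:family}
We work with complex analytic supermanifolds, and refer to \cite{Witten,FKP} for background. Superconformal coordinates $(z,\theta)$ at an NS puncture are those in which the odd distribution is spanned by $\partial_\theta+\theta\partial_z$. At an R puncture it is spanned by $\partial_\theta+z\theta\partial_z$.

Let $\wtil X$ be a proper smooth family of super Riemann surfaces over $\wtil B\times\C^{0|l}$, where $\wtil B$ is a polydisc. Suppose it has punctures $P=\{p_1,\dots,p_n\}$, meeting every component, and further pairs of punctures $r_e,r_e'$ of equal type, for $e\in E$. All punctures carry superconformal coordinates. We plumb each pair by the rule
\begin{align*}
xx'&=q=-t^2, & \theta'&=t\theta/x &&\text{(NS)},\\
xx'&=q=t, & \theta'&=\sqrt{-1}\,\theta &&\text{(R)},
\end{align*}
with $t=t_e$ in a small disc $D$. The result is a family over
\[
\mathfrak B=B\times\C^{0|l},\qquad B=\wtil B\times D^E,
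\]
whose fibres we assume connected, of arithmetic genus $g$. We call it a \emph{plumbing family}. The case $E=\emptyset$ is that of a smooth family. Plumbing families provide local charts on the moduli of stable supercurves \cite{FKP,Witten}. Here the odd gluing parameter of an R node is part of the choice of coordinates.

We write $X$ for the total space with the nodes removed, and $\mathcal C\to B$ for the underlying family of nodal curves. Off the nodes and punctures, $\mathcal C$ carries a relative spin structure $\kappa$.
\end{nolabel}

\begin{nolabel}
On $X\setminus P$ there is a bundle $\CV_X$ with fibre $V$, which is natural with respect to superconformal isomorphisms \cite{Heluani}. Put $\CP=\CV_X\otimes\Ber_{X/\mathfrak B}$. Sections are always understood to lie in the subbundle with fibre $V_{\le\Delta}$ for some $\Delta$.

Attach to each $p_i$ a module $M^i$ of the type of $p_i$, and put $M=\bigotimes M^i$. Operators act on $M$ with the usual sign rule. A section $s=a\otimes f[dz|d\theta]$, meromorphic at an NS puncture $p_i$, acts on $M^i$ by
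\[
\rho_i(s)=\res_z\int d\theta\,f(z,\theta)\big(Y(a,z)+\theta\,Y(G_{-1/2}a,z)\big).
\]
At an R puncture the same formula is used in the coordinates $(z,z^{1/2}\theta)$, which are ordinary superconformal coordinates on a double cover of the punctured disc.

The infinitesimal form of the change of variables formula \cite{Barron,Heluani} reads
\begin{align}\label{eq:cov}
[L(v),\rho_i(s)]=\rho_i(v\cdot s).
\end{align}
Here $v$ is an even superconformal vector field, $L(v)$ is the corresponding combination of the $L_n$ and $G_r$, and $v\cdot s$ is the Lie derivative. This identity is an instance of the commutator formula. So it holds for $v$ meromorphic at $p_i$, and in modules of both types.
\end{nolabel}

\begin{defn}
The \emph{sheaf of coinvariants} $\CH_X(M)$ is the quotient of $\OO_{\mathfrak B}\otimes M$ by the images of the operators $\sum_i\rho_i(s)$. Here $s$ runs over the sections of $\CP$ on $X\setminus P$, locally over $\mathfrak B$, which are meromorphic along $P$.
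\end{defn}

The nodes have codimension two in the total space, so no condition is imposed there. In the same way, with $\CV_\kappa\otimes\omega$ in place of $\CP$ and $\rho_i(a\otimes f\,dz)=\res fY(a,z)$, we define a sheaf $\CH_\kappa(M)$ on $B$.

\begin{nolabel}\label{nolabel:G}
We need coherent extensions across the nodes. For $a\in V_\Delta$ let
\[
a[k]=a\otimes x^{k+\Delta-1}dx
\]
be a section of $\CV_\kappa\otimes\omega$ on the neck, and define $a[k]'$ similarly using $x'$. Here $k\in\frac12+\Z$ if $a$ is odd and the node is NS, and $k\in\Z$ otherwise. The coordinate change $x'=q/x$ gives
\[
a[k]=q^k(\vartheta a)[-k]',
\]
where $\vartheta$ is a constant automorphism of $V$ preserving each $V_{\le\Delta}$. Up to phases it is $e^{L_1}$. At an NS node, $q^{1/2}$ is a constant multiple of $t$.

Thus for $k\ge0$ the sections $a[k]$ and $a[k]'$ are holomorphic on the whole neck minus the node. They generate an extension $\mathcal G$ of $\CV_\kappa\otimes\omega$ across the node, which is coherent in each bounded range of weights. The even part of $\mathcal G$ is the sheaf used in \cite{DGT,Gui1}. So $\CH_\kappa(M)$ is a quotient of the sheaf of coinvariants of $U$, and is of finite type by Theorem \ref{thm:known} d).

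The divisor $P$ is relatively ample. Hence, after shrinking $B$, any coherent sheaf on $\mathcal C$ has vanishing $H^1$ once it is twisted by a large multiple of $P$.
\end{nolabel}

\begin{prop}\label{prop:reduce}
Locally on $B$ there is an isomorphism $\CH_X(M)\cong\OO_{\mathfrak B}\otimes_{\OO_B}\CH_\kappa(M)$.
\end{prop}

\begin{proof}
Let $X^{\mathrm s}$ be the split family, that is, the pullback to $\mathfrak B$ of $X|_B$. Let $\mathfrak n$ be the ideal generated by the odd coordinates of the base.

Cover $\mathcal C$ by the necks, the coordinate discs at $P$ and further small charts, in such a way that each node and each puncture lies in only one open set. Over each of these open sets, coordinates identify $X$ with $X^{\mathrm s}$. The identifications differ on overlaps by a cocycle of superconformal automorphisms congruent to $1$ modulo $\mathfrak n$.

Suppose the cocycle is congruent to $1$ modulo $\mathfrak n^k$. Its class modulo $\mathfrak n^{k+1}$ is an additive cocycle with values in $\mathcal A\otimes\mathfrak n^k/\mathfrak n^{k+1}$. Here $\mathcal A\cong\omega^{-1}\oplus\kappa^{-1}$ is the sheaf of superconformal vector fields away from the nodes and punctures. It has a coherent extension to $\mathcal C$, as in \S\ref{nolabel:G}. So the additive cocycle is the coboundary of a cochain with poles along $P$. Exponentiating this cochain corrects the identifications modulo $\mathfrak n^{k+1}$.

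Since $\mathfrak n$ is nilpotent, we arrive at an isomorphism $X\setminus P\cong X^{\mathrm s}\setminus P$. In the coordinates at $p_i$ it takes the form $e^{v_i}$, with $v_i$ a meromorphic superconformal vector field with coefficients in $\mathfrak n$. The operator $\bigotimes_ie^{L(v_i)}$ is a well defined even automorphism of $\OO_{\mathfrak B}\otimes M$, because the exponentials are finite sums. By \eqref{eq:cov} it conjugates the operators $\sum\rho_i(s)$ for one family into those for the other. Hence $\CH_X(M)\cong\CH_{X^{\mathrm s}}(M)$.

It remains to identify the coinvariants of $X|_B$ with $\CH_\kappa(M)$. In coordinates with $\theta=\sqrt{dz}$, consider the $\OO_{\mathcal C}$-linear map
\[
\CP\to\CV_\kappa\otimes\omega,\qquad a\otimes f[dz|d\theta]\mapsto\Big(\int d\theta\,f\cdot(a+\theta G_{-1/2}a)\Big)dz.
\]
It preserves the operators $\rho_i$. It is also independent of the coordinate. Indeed, place the module $V$ at an arbitrary point $z=0$. The value of a section $s$ of $\CV_\kappa\otimes\omega$ at that point is recovered as $\rho(z^{-1}s)\vac$, and the action $\rho$ is covariant under changes of coordinate. Finally, the map restricts to an isomorphism on the subsheaf $\theta\CP$. So the two bundles give the same space of operators on $M$.
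\end{proof}

\begin{nolabel}\label{nolabel:blocks}
Let $C$ be a smooth fibre of $\mathcal C$. By \S\ref{nolabel:G}, every meromorphic section of $\CV_\kappa\otimes\omega$ on $C$ with poles in $P$ extends to nearby fibres. Write $\CB_\kappa(M)$ for the dual of the fibre of $\CH_\kappa(M)$ at $C$. The strong residue theorem \cite{FBZ} describes this space. It consists of those $\phi\in\CB_U(C;M)$ for which, for each $m\in M$, the series
\begin{align}\label{eq:ei}
(e_i\phi)(a\otimes m)=\phi(Y_i(a,z_i)m),\qquad a\in J,\quad i=1,\dots,n,
\end{align}
are the expansions of a single section of $\CJ_\kappa^*$ over $C^\circ$. Here $Y_i$ denotes the action on the factor $M^i$.
\end{nolabel}

\section{Transport of an odd field}

\begin{nolabel}
In this section and the next, $C$ is smooth and connected, and we abbreviate $\CB_U=\CB_U(C;M)$. By Lemmas \ref{lem:modules} and \ref{lem:fusion}, the map $e_i$ of \eqref{eq:ei} is an isomorphism from $\CB_U$ onto the sections of $\CE$ over $R_i$. For a path $\gamma$ in $C^\circ$ from $R_i$ to $R_k$, define $O_\gamma\in GL(\CB_U)$ by requiring that transport along $\gamma$ take $e_i\phi$ to $e_kO_\gamma\phi$. By \S\ref{nolabel:blocks},
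\begin{align}\label{eq:fixed}
\CB_\kappa(M)=\{\phi\in\CB_U\mid O_\gamma\phi=\phi\text{ for all }\gamma\}.
\end{align}
\end{nolabel}

\begin{prop}\label{prop:involutions}
The operators $O_\gamma$ commute and square to $1$. They define a representation of $H_1(C,P;\Z/2)$ on $\CB_U$.
\end{prop}

\begin{proof}
Applying Lemma \ref{lem:fusion} twice, we find that
\[
(e_{ij}\phi)(a\otimes b\otimes m)=\phi\big(Y_i(a,y_1)Y_j(b,y_2)m\big)
\]
defines an isomorphism from $\CB_U$ onto the sections of $\CE_2$ over the part of $R_i\times R_j$ where $y_2$ is much closer to its puncture than $y_1$ is. We write $y_1,y_2$ also for the local coordinates of these points.

Multiply this series by suitable powers of $y_1$ and $y_2$, and also of $y_1-y_2$ if $i=j$. By truncation and locality the result is a power series in $y_1$ and $y_2$. It converges for $y_2$ small, uniformly for $y_1$ on a circle. By the maximum principle it converges on a polydisc. Thus $e_{ii}\phi$ is meromorphic across the diagonal.

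It follows that $\CE_2$ has trivial monodromy around the diagonal at one point of the diagonal, and hence at all points. So $\CE_2$ extends to a local system on $C^\circ\times C^\circ$. Moreover, by supercommutativity, the symmetry
\[
\Phi(y_1,y_2)(a\otimes b\otimes m)\longmapsto-\Phi(y_2,y_1)(b\otimes a\otimes m)
\]
of $\CE_2$ exchanges $e_{ij}\phi$ and $e_{ji}\phi$.

Let $\gamma$ run from $R_i$ to $R_k$. Take $y_2\in R_j$ so close to $p_j$ that the disc it bounds misses $\gamma$. Let $\Psi$ be the continuation of $e_i\phi$ along $\gamma$. Then $\Psi(a\otimes Y_j(b,y_2)m)$ is the continuation of $e_{ij}\phi$. So moving $y_1$ along $\gamma$ takes $e_{ij}\phi$ to $e_{kj}O_\gamma\phi$. By the symmetry, moving $y_2$ along a path $\gamma'$ from $R_j$ to $R_{j'}$ takes $e_{ij}\phi$ to $e_{ij'}O_{\gamma'}\phi$. The two motions commute in $C^\circ\times C^\circ$, and so $O_\gamma O_{\gamma'}=O_{\gamma'}O_\gamma$.

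In particular, moving both points together along $\gamma$ takes $e_{ii}\phi$ to $e_{kk}O_\gamma^2\phi$. Evaluate on $a^\circ\otimes b^\circ\otimes m$. Since $a^\circ$ and $b^\circ$ are primary, we obtain a section of $\kappa^{2\delta}\boxtimes\kappa^{2\delta}$. By associativity and \eqref{eq:ab}, at the start of the path it has the form
\[
\phi(m)\,(y_1-y_2)^{-2\delta}+\text{less singular terms}.
\]
The leading coefficient of such a section is a holomorphic function on the diagonal, independent of coordinates. It is constant at the start, so it stays constant along $\gamma$. At the end of the path it equals $(O_\gamma^2\phi)(m)$. Hence $O_\gamma^2=1$.

Finally, $e_i\phi$ is single valued around $p_i$, because $M^i$ has the type of $p_i$. So $O_\gamma=1$ for small loops around the punctures. As $\gamma\mapsto O_\gamma$ is compatible with composition of paths, the last assertion follows.
\end{proof}

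\section{The rank on smooth curves}

\begin{nolabel}
For $\la\in I$ put
\begin{align}\label{eq:F}
F_\la=S_{0\la}^{2-2g-n}\prod_{i=1}^nS_{M^i_{\bar0},\la}.
\end{align}
If $\la\in I_{\mathrm{fix}}$ and $\eps(W)=-1$, then $S_{W\la}=S_{W,J\la}=-S_{W\la}$. So in the presence of an R puncture, $F_\la=0$ for all $\la\in I_{\mathrm{fix}}$. The last term of \eqref{eq:sdim} is then to be read as $0$. If all punctures are NS, then $\kappa$ extends to $C$ and $h^0(\kappa)$ is defined.
\end{nolabel}

\begin{prop}\label{prop:rank}
The dimensions $d_0$ and $d_1$ of the even and odd parts of $\CB_\kappa(M)$ are given by \eqref{eq:dim} and \eqref{eq:sdim}.
\end{prop}

\begin{proof}
Let $\Pi_i$ be the parity operator of $M^i$, and $\Pi=\prod\Pi_i$. The group $H=H_1(C,P;\Z/2)$ has order $2^{2g+n-1}$, and it commutes with $\Pi$. By \eqref{eq:fixed},
\begin{align}\label{eq:average}
d_0\pm d_1=2^{1-2g-n}\sum_{\gamma\in H}\tr(\Pi^\pm O_\gamma),\qquad \Pi^+=1,\quad\Pi^-=\Pi.
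\end{align}
We compute the traces in three cases.

First suppose that $p_i$ occurs in the boundary of $\gamma$. Then $O_\gamma$ anticommutes with $\Pi_i$, and both traces vanish. This leaves the classes in $H_1(C;\Z/2)$.

Next let $\gamma=0$. By Lemma \ref{lem:modules} and \eqref{eq:SJ},
\[
S_{M^i_{\bar0},\la}\pm S_{M^i_{\bar1},\la}=(1\pm\eps(\la))\,S_{M^i_{\bar0},\la}.
\]
So Theorem \ref{thm:known} a) gives
\begin{align}\label{eq:trivial}
\tr(1)=2^n\sum_{\la\in I_{\mathrm{NS}}}F_\la,\qquad \tr(\Pi)=2^n\sum_{\la\in I_{\mathrm{free}}\cup I_{\mathrm{fix}}}F_\la.
\end{align}

Finally, represent a nonzero class in $H_1(C;\Z/2)$ by a nonseparating simple analytic curve $\gamma\subset C^\circ$. The map $e_1$ identifies $O_\gamma$ with the monodromy of $\CE$ along $\gamma$, and it identifies $\Pi$ with $-\Pi$. Cutting along a curve parallel to $\gamma$ and attaching two discs presents $C$ as the sewing of a curve $\wtil C$ of genus $g-1$. On $\wtil C$ the curve $\gamma$ encircles one of the two new points. By Theorem \ref{thm:known} c), near $\gamma$ the local system $\CE$ is the direct sum, over $W\in I$, of the local systems with fibres
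\[
\CB_U(\wtil C;M,J,W,W').
\]
By Lemma \ref{lem:fusion}, the monodromy on this summand is $s_\kappa(\gamma)\eps(W)$. Using Theorem \ref{thm:known} a), \eqref{eq:SJ} and $S_{J\la}=\eps(\la)S_{0\la}$, we obtain
\begin{align*}
\tr(\Pi^\pm O_\gamma)&=\pm s_\kappa(\gamma)\sum_{\la\in I}\eps(\la)(1\pm\eps(\la))^nF_\la\sum_{W\in I}\eps(W)S_{W\la}S_{W'\la}\\
&=\mp s_\kappa(\gamma)\sum_{\la\in I_{\mathrm{fix}}}(1\mp1)^nF_\la.
\end{align*}
Thus $\tr O_\gamma=0$, and $\tr(\Pi O_\gamma)=2^ns_\kappa(\gamma)\sum_{\la\in I_{\mathrm{fix}}}F_\la$.

Formula \eqref{eq:dim} now follows from \eqref{eq:average} and \eqref{eq:trivial}. So does \eqref{eq:sdim} when there is an R puncture. Suppose all punctures are NS. By Johnson's theorem \cite{Johnson}, $s_\kappa=(-1)^Q$ for a quadratic form $Q$ on $H_1(C;\Z/2)$ whose Arf invariant is $h^0(\kappa)$ modulo $2$. Therefore
\[
1+\sum_{\gamma\ne0}s_\kappa(\gamma)=(-1)^{h^0(\kappa)}2^g,
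\]
and this gives \eqref{eq:sdim}.
\end{proof}

\section{Factorization at nodes}

\begin{nolabel}\label{nolabel:operators}
Fix a point of $\wtil B$, with fibre $\wtil C$, and let $C_q$ be the curves plumbed from it. Put $\BB=\bigoplus_\bW\BB_\bW$, with $M$ at $P$. We transfer the operators $O_\gamma$ to $\BB$. For this purpose we take all $t_e$ small and positive.

Call a path between two of the sectors $R_i$ \emph{interior} if it lies in $\wtil C$ and avoids all the punctures, including the $r_e$ and $r'_e$. Lemma \ref{lem:fusion} applies on $\wtil C$, so an interior path defines an operator $\wtil O_\gamma$ on each $\BB_\bW$. Sewing commutes with the maps $e_i$ and with continuation in $y$. Hence $O_\gamma\sigma_q=\sigma_q\wtil O_\gamma$ whenever $\gamma$ avoids the necks.

For each $e\in E$ choose a path $\gamma_e$ which runs from some $R_i$ towards $r_e$, crosses the neck, and continues from $r'_e$ to some $R_j$. Every component of $\wtil C$ meets $P$. So these paths and the interior ones generate $H_1(C_q,P;\Z/2)$.

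Fix $e$ and $\bW$, and write $W=W_e$. Let $J_e\bW$ be obtained from $\bW$ by replacing $W$ with $JW$. Let $\BB^e_\bW$ be defined like $\BB_\bW$, but with $JW$ at $r_e$ and $W'$ at $r'_e$. Choose a nonzero intertwining operator $\CY$ from $J\times W$ to $JW$. Let $\CY^\dagger$, from $J\times(JW)'$ to $W'$, be its adjoint \cite{FHL}. We fix the phase of $\CY^\dagger$ so that the definition of the adjoint reads
\begin{align}\label{eq:adjoint}
\sum_w\CY(\cdot,x)q^{L_0}w\otimes w^*=\sum_uq^{L_0}u\otimes\CY^\dagger(\cdot,x')u^*.
\end{align}
This is an identity of formal sections of $\CJ_\kappa^*$ on the neck. The vectors $w$ and $u$ run over bases of $W$ and $JW$.

By Lemma \ref{lem:fusion} there are isomorphisms
\[
\alpha:\BB_\bW\to\BB^e_\bW,\qquad\beta:\BB_{J_e\bW}\to\BB^e_\bW,
\]
characterized as follows. For $\psi\in\BB_\bW$, the continuation of $e_i\psi$ along $\gamma_e$ to $r_e$ is $(\alpha\psi)\circ\CY(\cdot,x)$. For $\psi'\in\BB_{J_e\bW}$, the continuation of $e_j\psi'$ backwards along $\gamma_e$ to $r'_e$ is $(\beta\psi')\circ\CY^\dagger(\cdot,x')$. Put $A_e=\beta^{-1}\alpha$.

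Now sew these two expressions. The resulting multiple series converge by Theorem \ref{thm:known} c), and comparing them by \eqref{eq:adjoint} gives
\begin{align}\label{eq:neck}
O_{\gamma_e}\sigma_q\psi=q_e^{h_{JW}-h_W}\,\sigma_qA_e\psi,\qquad\psi\in\BB_\bW.
\end{align}
\end{nolabel}

\begin{nolabel}\label{nolabel:K}
Let $K\subset\BB$ be the space of those $\psi=(\psi_\bW)$ satisfying the following three conditions.
\begin{enumerate}
\item $\wtil O_\gamma\psi=\psi$ for all interior paths $\gamma$.
\item $\psi_\bW=0$ unless $h_{W_e}\le h_{JW_e}$ for every $e$.
\item $A_e\psi_\bW=\psi_{J_e\bW}$ whenever $h_{W_e}=h_{JW_e}$.
\end{enumerate}
Applied to loops around $r_e$, condition a) says that only modules $W_e$ of the type of the node occur. Condition b) selects the lowest weight space of $W_e\oplus JW_e$. Condition c) arises only at R nodes, where it will express the matching of the odd zero modes on the two branches.
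\end{nolabel}

\begin{lem}\label{lem:dimK}
We have $\dim K=d_0+d_1$.
\end{lem}

\begin{proof}
By \eqref{eq:fixed}, $\sigma_q$ identifies the space $\CB_\kappa(M)$ of the smooth curve $C_q$ with the vectors in $\BB$ that satisfy a) and are fixed by the commuting involutions $\sigma_q^{-1}O_{\gamma_e}\sigma_q$. By \eqref{eq:neck}, the $e$th involution exchanges the summands $\bW$ and $J_e\bW$.

Consider one orbit of labels $\bW$ under the $J_e$. Let $E'$ be the set of nodes with $h_{W_e}\ne h_{JW_e}$. The group generated by the $J_e$ for $e\in E'$ acts freely on the orbit, and the labels allowed by b) form a set of representatives. For $e\notin E'$ the involution preserves this set of labels, and it equals $A_e$. Hence projection onto the summands allowed by b) maps the fixed space isomorphically onto $K$.
\end{proof}

\begin{prop}\label{prop:nodal}
Every functional on the fibre of $\CH_\kappa(M)$ at the nodal curve $C_0$ lies in $\sigma_0K$.
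\end{prop}

\begin{proof}
Such a functional $\phi$ is a block of $U$, so $\phi=\sigma_0\psi$ for a unique $\psi\in\BB$. Explicitly,
\[
\phi(m)=\sum_\bW\psi_\bW(m\otimes\iota_\bW),\qquad\iota_\bW=\bigotimes_e\sum_{w\in W_e(0)}w\otimes w^*.
\]

Consider the restrictions to $\wtil C$ of sections of $\mathcal G$. At a node, the $a[k]$ and $a[k]'$ with $k>0$ are supported on one branch each, while $a[0]$ lives on both. By \S\ref{nolabel:G}, every odd section on $\wtil C$ which has poles in $P$, and is built from these near the nodes, extends to the family. The strong residue theorem therefore gives the following. For each $m$, the series $e_i\phi$ are the expansions of a single meromorphic section $\Psi$ of $\CJ_\kappa^*$ on $\wtil C$, and at each node
\begin{align}\label{eq:res}
\res_{r_e}\Psi(a[k])=0\quad(k>0),\qquad \res_{r_e}\Psi(a[0])+\res_{r'_e}\Psi(a[0])=0.
\end{align}
The second equation is present for R nodes only.

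Since $\sigma_0$ is given by a finite sum, it commutes with continuation in $y$. So the single valuedness of $\Psi$ gives $\sigma_0\wtil O_\gamma\psi=\sigma_0\psi$ for interior paths $\gamma$. This is condition a).

Near $r_e$ we have
\[
\res_{r_e}\Psi(a[k])=\sum_\bW(\alpha\psi_\bW)(m\otimes a_k\iota_\bW),
\]
where $a_k$ is the mode of $\CY(a,x)$ that lowers weights by $k$. The coefficients of $\CY(J,x)w$ span $JW$, for any nonzero $w\in W$. So if $k=h_W-h_{JW}$, then there is $a\in J$ with $a_kW(0)\neq0$. When $h_{JW_e}<h_{W_e}$, the first equation of \eqref{eq:res} and Lemma \ref{lem:unique} give $\alpha\psi_\bW=0$. This is condition b).

Now consider the second equation of \eqref{eq:res}. By b), only labels with $h_{W_e}\le h_{JW_e}$ occur. If the inequality is strict, then the zero modes annihilate the lowest weight spaces, and the label contributes to neither residue. If $h_{W_e}=h_{JW_e}$, take the lowest order term in $q$ of \eqref{eq:adjoint}. It shows that the residue at $r'_e$ of the pairing of $\CY^\dagger\iota_{J_e\bW}$ with $a[0]$ is $-a_0\iota_\bW$. The sign appears because $dx'/x'=-dx/x$. The equation therefore becomes
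\[
\sum_{\bW:\;h_{W_e}=h_{JW_e}}(\alpha\psi_\bW-\beta\psi_{J_e\bW})(m\otimes a_0\iota_\bW)=0.
\]
For each label in this sum there is $a$ with $a_0\iota_\bW\ne0$. Lemma \ref{lem:unique} gives $\alpha\psi_\bW=\beta\psi_{J_e\bW}$, which is condition c).
\end{proof}

\begin{thm}\label{thm:main}
Let $V$ be a strongly rational $N=1$ vertex operator superalgebra. Let $X$ be a plumbing family of genus $g$, with an NS or R module $M^i$ at each of its NS or R punctures.
\begin{enumerate}
\item The sheaf of coinvariants $\CH_X(M)$ is locally free over the whole base, including the locus of nodal curves.
\item Its rank $(d_0|d_1)$ is given by \eqref{eq:dim} and \eqref{eq:sdim}.
\item At a nodal curve, $\sigma_0$ identifies the dual of the fibre with the space $K$ of blocks on the normalization defined in \S\ref{nolabel:K}.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:reduce} it suffices to treat $\CH_\kappa(M)$, which is a sheaf of finite type on the manifold $B$. Put $d=d_0+d_1$. By Proposition \ref{prop:rank}, the fibres have dimension $(d_0|d_1)$ on the dense open set of smooth curves.

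Let $b\in B$ be any point. Near $b$ the family is again a plumbing family, now indexed by the nodes of the fibre at $b$. So by Lemma \ref{lem:dimK} and Proposition \ref{prop:nodal}, the fibre of $\CH_\kappa(M)$ at $b$ has dimension at most $d$. By Nakayama's lemma the sheaf is generated near $b$ by $d$ homogeneous sections. These form a basis at every nearby smooth curve. The coefficients of any relation among them thus vanish on a dense open set, and hence identically. This proves a) and b).

The fibre at $b$ now has dimension exactly $d$. So the inclusion of Proposition \ref{prop:nodal} is an equality, which proves c).
\end{proof}

\section{Consequences and examples}

\begin{nolabel}
Write $d_g(M)=d_0+d_1$ for the total rank. By \eqref{eq:dim} it is the same for all spin structures. For each $W\in I$, the sum $N_W=W\oplus JW$ carries the structure of an NS or R module with even part $W$, according to the sign $\eps(W)$; see \cite{CKM,DNR}.
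\end{nolabel}

\begin{cor}
For $g\ge1$ and for either sign $\eta$,
\[
d_g(M)=\frac12\sum_{W:\;\eps(W)=\eta}d_{g-1}(M,N_W,N_{W'}).
\]
\end{cor}

\begin{proof}
For $\la\in I_{\mathrm{NS}}$, \eqref{eq:SJ} gives $\sum_{\eps(W)=\eta}S_{W\la}S_{W'\la}=\frac12$. Substitute this into \eqref{eq:dim}.
\end{proof}

\begin{nolabel}
Suppose that $V$ is holomorphic, in the sense that $I_{\mathrm{NS}}=\{U,J\}$. Since $\sum_{\la\in I_{\mathrm{NS}}}S_{0\la}^2=\frac12$, we have $S_{00}^2=\frac14$. Then \eqref{eq:dim} gives $d_g(V)=1$. So the coinvariants of $V$ form an even or odd line bundle on every plumbing family with NS punctures, whatever the types of its nodes.
\end{nolabel}

\begin{nolabel}
Finally, let $V$ be the $N=1$ minimal model of central charge $7/10$, whose even part is the tricritical Ising model. Put $s_j=\sin(j\pi/5)/\sqrt5$. On $I_{\mathrm{NS}}$ the entries $S_{0\la}$ are $s_1,s_1,s_2,s_2$. The two remaining modules lie in $I_{\mathrm{fix}}$, with entries $\sqrt2s_1$ and $\sqrt2s_2$. Theorem \ref{thm:main} gives
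\[
d_g(V)=\Big(\frac{5+\sqrt5}2\Big)^{g-1}+\Big(\frac{5-\sqrt5}2\Big)^{g-1},\qquad d_0-d_1=(-1)^{h^0(\kappa)}d_g(V).
\]
The bundle is thus purely even over the component of even spin structures, and purely odd over the component of odd ones.
\end{nolabel}

\end{document}
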